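# The coprime Buratti–Horak–Rosa conjecture for lists with few distinct lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the coprime Buratti–Horak–Rosa conjecture, and so Buratti's original conjecture, for all large $v$ and all lists with at most $\log v/(4\log\log v)$ distinct lengths. For every fixed support and arbitrary $v$, we prove the general conjecture up to an additive constant in the divisor condition. We also realize every list in which all but $v/50$ entries equal one length coprime to $v$.

## 1. Introduction

Identify the vertices of $K_v$, $v\ge2$, with $\mathbb Z_v$. Let $\|t\|$ be the distance from $t$ to $0$ in $\mathbb R/v\mathbb Z$. The edge $\{s,t\}$ has *length* $\|s-t\|$. A *list* is a multiset $L$ of $v-1$ integers from $[1,v/2]$, and its *support* is its underlying set. A list is *realizable* if it is the multiset of edge lengths of a Hamiltonian path. It is *admissible* if, for every divisor $d$ of $v$, at most $v-d$ of its entries are multiples of $d$.

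The Buratti–Horak–Rosa (BHR) conjecture [7, 11] says that every admissible list is realizable. The *coprime BHR conjecture* [2] is the case in which all lengths are coprime to $v$. It contains Buratti's conjecture, the case of prime $v$.

### Previous results

- BHR holds for supports of size at most two (Dinitz–Janiszewski [6], Horak–Rosa [7]) and for $v\le37$ (McKay–Peters [9]).
- It holds for some particular larger supports. These include the subsets of $\{1,2,3,5\}$ [4, 11], the subsets of $\{1,2,3,4\}$ and $\{1,4,5\}$ (Ollis–Pasotti–Pellegrini–Schmitt [10]), and the three-element sets with maximum at most $7$ (Chand–Ollis [5]). There is a partial result for $\{1,x,2x\}$ in [10].
- A list with support $1<x_1<\dots<x_j$ is realizable if it contains at least $3x_j-5+\sum x_i$ ones [7, 10]. For support $\{1,x,y\}$, Ağırseven and Ollis [2] show that $x+y-1$ ones suffice. See [3] for refinements.
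- Ağırseven and Ollis [1, 2] prove the coprime conjecture for some families of three-element supports. Examples are $\{1,x,x+1\}$ with $v\ge2x^2+13x+11$, and $\{1,x,y\}$ with $x>2$, $y>2x+19$ and large $v\equiv\pm1\pmod{xy}$.

To my knowledge, Buratti's conjecture was open even for three distinct lengths and all large primes.

### New results

Below, $C$ is a sufficiently large absolute integer constant.

**Theorem 1.** *A list with $k$ distinct lengths, all coprime to $v$, is realizable if $v>(Ck^4)^k$. In particular, for large $v$ the coprime BHR conjecture holds whenever $k\le\log v/(4\log\log v)$.*

**Theorem 2.** *Let $L$ have $k$ distinct lengths, the largest being $M$. If for every divisor $d>1$ of $v$ at most $v-Ck^4M$ entries are multiples of $d$, then $L$ is realizable.*

**Theorem 3.** *If $\gcd(x,v)=1$ and at most $v/50$ entries of $L$ differ from $x$, then $L$ is realizable.*

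Theorems 1 and 3 put no restriction on the sizes of the lengths. Theorem 2 applies to every support. For a fixed support, it settles the coprime conjecture for all $v\ge Ck^4M$. Theorems 1 and 2 follow from one statement.

**Theorem 4.** *Let $L$ have $k$ distinct lengths. Suppose there are positive integers $q,M$ such that*

1. *$0<\|qz\|\le M$ for every $z\in L$;*
2. *for every divisor $d>1$ of $v$, at most $v-Ck^4M$ entries are multiples of $d$.*

*Then $L$ is realizable.*

Theorem 2 is the case $q=1$. For Theorem 1, put $Q=Ck^4$. Dirichlet's simultaneous approximation theorem gives $1\le q\le Q^k<v$ with $M:=\max_{z\in L}\|qz\|\le v/Q$. Both conditions then hold because every length is a unit. Kravitz [8] used this kind of rectification for Graham's rearrangement conjecture.

We do not compute $C$. Unlike the results for particular supports above, Theorem 2 omits small orders and lists for which the divisor condition is nearly tight. Removing the second restriction for all supports is as hard as the whole conjecture.

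**Proposition 5.** *Suppose that, for every support, all but finitely many admissible lists are realizable. Then BHR holds in full.*

In particular, the conjecture on growable realizations in [10, Section 4] implies BHR.

*Proof.* Let $L'$ be admissible of order $d$. Let $v$ be a large multiple of $d$, and form $L$ by adding $v-d$ copies of $d$ to $L'$. Let $e\mid v$. If $e\mid d$, then $L$ contains at most $(d-e)+(v-d)$ multiples of $e$. Otherwise it contains at most $d-1<v/2$ of them, and none if $e=v$. So $L$ is admissible, and hence realizable for large $v$.

The $v-d$ edges of length $d$ in a realization form $d$ subpaths, necessarily one for each class modulo $d$. Contracting them gives a realization of $L'$. ∎

## 2. Switches

We regard lengths as nonzero elements of $\mathbb Z_v$ up to sign, and call $E_z(t)=\{t,t+z\}$ a *$z$-edge*. A vertex $t$ is *$z$-clean* in a graph if its neighbours are $t-z$ and $t+z$. A *factor* is a spanning graph with two vertices of degree 1 and all others of degree 2. It consists of one path and some cycles.

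A *switch* replaces $E_x(t),E_x(t+z)$ by $E_z(t),E_z(t+x)$. If the deleted edges lie in different components of a factor, then one of these components is a cycle, so the switch merges the two.

**Lemma 6.** *Let $x,y,z\in\mathbb Z_v$ be nonzero, with $2x\ne0$, $y,z\notin\{\pm x\}$ and $z\notin\{y-x,y,y+x\}$. Suppose a Hamiltonian path contains $E_x(t+o)$ for all*
$$o\in\{-x,\ 0,\ x,\ y-x,\ y,\ y+x,\ z\}.$$
*Then one or two switches on these edges give a Hamiltonian path with the same ends. They replace $x$-edges by two $z$-edges and either zero or two $y$-edges.*

*Proof.* Switch $E_x(t)$ and $E_x(t+z)$. The new edges were absent, since $t$ and $t+x$ were $x$-clean, so we obtain a factor. If $t$ and $t+x$ lie in one component, then so do all four switched vertices, and the factor is connected.

Otherwise there are two components, and $E_x(t-x)$ and $E_x(t+x)$ lie in different ones. The edges $E_x(t+y-x),E_x(t+y),E_x(t+y+x)$ survive and lie in one component. So for one choice of sign, $E_x(t\pm x)$ and $E_x(t\pm x+y)$ lie in different components. Switch them. ∎

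We call $x$ the *base*, $z$ the *target* and $y$ the *helper*. Each unavailable $x$-edge rules out at most seven values of $t$.

We also use the standard fact that a connected Cayley graph of a finite abelian group has a Hamiltonian path. It follows by adding one generator at a time and snaking through the cosets.

## 3. Proof of Theorem 3

We start with a zigzag construction, in the spirit of the linear realizations of [7].

**Lemma 7.** *For any set $S\subseteq\{2,\dots,N-1\}$, there is a Hamiltonian path on $\{0,\dots,N-1\}$ that starts at $0$, uses each difference in $S$ once, and otherwise uses unit steps. If $S\neq\emptyset$, it begins $0,1,\dots,N-1-\max S$.*

*Proof.* The case $S=\emptyset$ is trivial. Otherwise let $s=\max S$, walk to $N-1-s$, and jump to $N-1$. The current vertex and the unvisited vertices form an interval of $s$ integers. Reflect this interval and apply induction. ∎

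To prove Theorem 3, multiply by $x^{-1}$ so that $x=1$. Let $n$ be the number of entries other than $1$. We may assume $1\le n\le v/50$.

**Pairing the entries.** Let $a_1\ge\dots\ge a_j$ be the entries exceeding $v/2-4n$. Put $a_0=v/2$ and $a_{j+1}=v/2-4n$. The gaps $a_i-a_{i+1}$, $0\le i\le j$, sum to $4n$. Choose $\varepsilon\in\{0,1\}$ so that those with $i\equiv\varepsilon\pmod2$ sum to at least $2n$.

If $\varepsilon=1$, set $a_1$ aside. Form the pairs $(a_{\varepsilon+1},a_{\varepsilon+2}),(a_{\varepsilon+3},a_{\varepsilon+4}),\dots$ for as long as both indices are at most $j$. Let $\lambda$ be the next term of the sequence, which is $a_j$ or $a_{j+1}$. If $G$ is the sum of the differences within these pairs, then
$$G\le2n,\qquad a_\varepsilon-\lambda\ge2n+G.$$

The remaining entries other than $1$ are at most $\lambda$. Split them into pairs of equal entries and a set $S$ of distinct entries. Call a pair *small* if its entries are at most $3n$, and *large* otherwise. Give each large pair $(a,b)$, $a\ge b$, the size $a-b+2$. The total size $\sigma$ satisfies
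$$\sigma\le G+n\le3n,\qquad \lambda+\sigma\le a_\varepsilon-n.\tag{1}$$

**The unpaired entries.** We build a path through $0,\dots,v-\sigma-1$.

- If $\varepsilon=0$, apply Lemma 7 to $S$ on this interval.
- If $\varepsilon=1$, put $D=v-a_1$. Walk from $D-1$ down to $0$, and jump to $D$ along an edge of length $a_1$. Then apply Lemma 7 to $S$ on $[D,v-\sigma-1]$, which has $a_1-\sigma>\lambda$ vertices.

In both cases, by (1) and $D\ge v/2$, the path contains $E_1(t)$ for all $0\le t\le v/2-2$.

**The large pairs.** Divide the unused interval $[-\sigma,-1]$ into blocks of the assigned sizes, ordered from left to right by nondecreasing $a$. For the block $[p,p']$ of the pair $(a,b)$, put $t=p+a$ and replace $E_1(t)$ by
$$t,\ p,\ p+1,\dots,\ p',\ t+1.$$
The first and last edges have lengths $a$ and $b$. The values of $t$ are strictly increasing. They lie in $[1,v/2-2]$ because $a>3n\ge\sigma$ and $p\le-2$. We now have a Hamiltonian path.

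**The small pairs.** Suppose there are any. Put them in a queue, and let $b$ be the value of the last one. At most $n/2$ unit edges have been replaced, so some $t_0\in[0,n]$ has both $E_1(t_0)$ and $E_1(t_0+b)$ present. These two edges are traversed in the same direction.

While at least two pairs remain, let $z,y$ be the values of the first two. Apply Lemma 6 with base $1$, target $z$ and helper $-y$. This inserts either the first pair or both. Always choose $t\in[7n+3,22n-2]$. There are $15n-4>7n$ such values, and at most $n$ unit edges are ever deleted, so a suitable $t$ exists. These operations leave the subpath from $t_0$ to $t_0+b+1$ intact.

If one pair remains, it is $(b,b)$. Insert it by switching $E_1(t_0)$ and $E_1(t_0+b)$, which reverses the subpath between them. ∎

## 4. Proof of Theorem 4

We divide the vertices into zones, each filled with edges of one frequent length. We join the zones, insert edges that correct parities, and merge the components into a path. Local changes then make the multiplicities exact.

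Let $m(z)$ be the multiplicity of $z$. Choose absolute constants $1\ll C_1\ll C_2\ll C_3\ll C$, each sufficiently large in terms of the previous ones. Constants implied by $O(\cdot)$ are absolute and independent of these. Put
$$T=C_1kM,\qquad R=C_2k^2M.$$
By condition 2, $v\ge Ck^4M$, and every proper subgroup of $\mathbb Z_v$ misses at least $Ck^4M-1$ entries.

Suppose at most one length has multiplicity at least $C_3k^2M$. Then all but at most $C_3k^3M$ entries equal the most frequent length. That length generates $\mathbb Z_v$, so Theorem 3 applies. We therefore assume that **at least two lengths have multiplicity at least $C_3k^2M$.**

Call $z$ *heavy* if $m(z)\ge T$. At most $kT$ entries are not heavy, so the set $H$ of heavy lengths generates $\mathbb Z_v$.

### Step 1. Heights

Choose the sign of each $z\in H$ so that $qz\equiv a_z\pmod v$ with $1\le a_z\le M$. Consider the integers $\sum n_za_z$ for which $\sum n_zz=0$ in $\mathbb Z_v$. They form a subgroup $gv\mathbb Z$ of $v\mathbb Z$. It contains every $va_z$, so we may take $g\ge1$, and $g$ divides every $a_z$. Hence
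$$h\Big(\sum_{z\in H}n_zz\Big)=\sum_{z\in H}n_za_z/g \pmod v$$
defines a homomorphism $h:\mathbb Z_v\to\mathbb Z_v$ with $gh(t)=qt$. We call $h(t)$ the *height* of $t$ and view it on the circle $\mathbb R/v\mathbb Z$.

Put $\mu=\lceil M/g\rceil\le M$ and $\rho=v/g\ge Ck^4\mu/2$. By condition 1, the height of every length is nonzero and lies within $\mu$ of a multiple of $\rho$. Choose the remaining signs so that $0<h(z)\le v/2$ for every length $z$. Call $z$ *short* if $h(z)\le\mu$, and *long* otherwise. Heavy lengths are short, and long lengths satisfy $h(z)\ge\rho-\mu$.

For local arguments we unwrap the circle. Let
$$\Gamma=\{(t,a)\in\mathbb Z_v\times\mathbb Z:\ h(t)\equiv a \pmod v\},$$
with integer height $h(t,a)=a$. We identify the vertices over a proper arc with the elements of $\Gamma$ over a corresponding interval. We identify a short length $z$ with $(z,h(z))$. When $v$ is prime, $\Gamma$ is simply $\mathbb Z$. We need three facts.

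- $H$ generates $\Gamma$. Indeed, the subgroup it generates maps onto $\mathbb Z_v$ and contains $(0,v)$, by the definition of $g$.
- Let $\tau=|\ker h|$. The heights are the multiples of $\tau$, each attained $\tau$ times, and $\tau\le\mu$. So an arc of length $a$ carries $a+O(\mu)$ vertices.
- If $u\in\Gamma$ and $h(u)>0$, the elements over a half-open interval of length $h(u)$ form a transversal of $\langle u\rangle$. In particular, $|\Gamma/\langle u\rangle|=h(u)$.

A vertex is said to lie in an arc if its height does. "Left" means lower and "right" means higher.

### Step 2. Zones

Split $H$ into two classes according to the parity of $h(z)$. Their multiplicities total between $v-R$ and $v$. Choose distinct $x,y\in H$ as follows.

- If one class has total multiplicity at most $v/2-4R$, let $x$ be a most frequent member of the other class. Let $y$ be any other length with $m(y)\ge C_3k^2M$.
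- Otherwise both totals are within $4R$ of $v/2$. Take a most frequent member of each class, and name them so that $h(x)<h(y)$.

In both cases $m(x)\ge v/(3k)$ and $m(x),m(y)\ge C_3k^2M$. Call a short length $s\ne x$ *low* if $h(s)\le h(x)$, and *high* otherwise. Define
$$n(z)=m(z)-T/2\quad(z\in H\setminus\{x,y\}),\qquad n(y)=\begin{cases}m(y)-7R&\text{if $y$ is high,}\\ m(y)+R&\text{if $y$ is low.}\end{cases}$$
Let $A$ be the sum of $n(z)$ over the class not containing $x$. Our choices give
$$0\le A\le v/2-3R.\tag{2}$$

Let $\ell_1,\dots,\ell_r$ be the long lengths of odd multiplicity, in nonincreasing order of height. Put
$$s_i=h(\ell_1)-h(\ell_2)+\dots+(-1)^{i-1}h(\ell_i)\in[0,v/2].$$

We now label the circle. Divide $[v-A,v]$ into intervals of lengths $n(z)$, labelled $z$, one for each $z$ in the class not containing $x$.

In $[0,v-A]$, *reserve* all points within $3R$ of $0$, of $v-A$, of some $s_i$, or of $h(\ell)$ for some long $\ell$. The reserved set consists of $O(k)$ intervals of total length $O(kR)$.

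The numbers $n(z)$ for $z\ne x$ in the class of $x$ sum to at most $v-A-m(x)+R$. They fit into the unreserved part, because $m(x)\ge Ck^3M/3$. Lay out intervals of these lengths from left to right, labelled by the corresponding $z$ and interrupted by the reserved set. This produces $O(k)$ pieces. Discard the pieces shorter than $30\mu$, each of which abuts a reserved interval. Give everything now unlabelled the label $x$.

The maximal arcs with a constant label are the *zones*. There are $O(k)$ zones, each of length at least $30\mu$. For heavy $z\ne x$, the $z$-zones have total length $n(z)+O(k\mu)$. The $x$-zones have total length at least $m(x)-R$.

### Step 3. A factor

Inside each $u$-zone we use all $u$-edges, except near the boundaries. Consider a boundary $c$ with a $u$-zone on its left and a $w$-zone on its right. Let $\Lambda=\langle u,w\rangle\le\Gamma$ have index $\delta$.

For each coset $K$ of $\Lambda$ we will choose a *cut* $c_K$ with $|c_K-c|\le2\mu$. Within $K$, use the $u$-edges with both ends below $c_K$, and the $w$-edges with both ends at or above $c_K$. The vertices left with degree 1 are called *ports*. They are the vertices of $K$ with height in
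$$[c_K-h(u),\ c_K+h(w)).$$
There are $h(u)/\delta$ ports on the left of the cut and $h(w)/\delta$ on the right.

Join each left port $t$ to $t+w$, and each right port $t$ to $t-u$. None of these edges has been used. The ports form a transversal of $\langle u+w\rangle$ in $K$, and this rule acts on them as translation by $w$ modulo $u+w$. Since $w$ generates $\Lambda/\langle u+w\rangle$, we obtain a single cycle through the ports. (Compare the realizations with two lengths in [3].) Its length $(h(u)+h(w))/\delta$ is at least 3, since otherwise $\langle u\rangle=\Lambda=\langle w\rangle$ and $u=w$. We add only a matching from this cycle to our graph.

- **Even cycle length.** Take every $c_K=c$. In each coset, add a perfect matching of the cycle that contains an edge from a left port to a right port.
- **Odd cycle length.** Use a Hamiltonian path in the Cayley graph of $\Gamma/\Lambda$ to split the cosets into pairs $\{K,K+z\}$ with $z\in H$, leaving at most one unpaired. Take $c_K=c$ and $c_{K+z}=c_K+h(z)$. In $K$, omit one port on the side having an even number of ports, and match the rest along the cycle. By parity, some matching edge crosses the cut. Translate this matching to $K+z$, and join the two omitted ports by a $z$-edge. Treat an unpaired coset like $K$, leaving its omitted port with degree 1.

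This leaves one vertex of degree 1 if $h(u)+h(w)$ is odd, and none otherwise.

If $A>0$, the sum is odd at exactly two boundaries, namely $v-A$ and $0$. At $0$ we modify the choices. In the unpaired coset, take the cut $0$ and omit a highest port $e$. For the pairs, take $c_K=-2\mu$, so that all their ports have negative height.

If $A=0$, all degrees are 2. In this case delete $E_x(-x)$ and put $e=0$.

In either case we have a factor $F$ and a vertex $e$ of degree 1 with $0\le h(e)<\mu$. All vertices with height in $(h(e),2R]$ are $x$-clean.

### Step 4. Parities

Call $e$ the *active* vertex. For a short length $s\ne x$, an *$s$-move* adds the edge $\{e,e+s\}$ and continues as follows.

- If $s$ is low, it deletes $E_x(e+s)$ and makes $e+s+x$ active.
- If $s$ is high, it deletes $E_x(e+s-x)$ and makes $e+s-x$ active.

Each move raises the active vertex by between $1$ and $2\mu$.

First make one $s$-move for every low $s\ne y$ whose current number of edges has parity different from $m(s)$. Let $e_0$ be the resulting active vertex. Then $0\le h(e_0)=O(k\mu)$.

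Let $N=O(\mu)$ be the least odd number of $y$-moves that raises the height by at least $30\mu$. For $i=1,\dots,r$, do the following.

1. Join $e_{i-1}$ to $f_i=e_{i-1}+(-1)^{i-1}\ell_i$.
2. If $y$ is low, delete $E_x(f_i)$ and make $f_i+x$ active. If $y$ is high, delete $E_x(f_i-x)$ and make $f_i-x$ active.
3. Make $N$ $y$-moves, and call the resulting active vertex $e_i$.

Thus $29\mu\le h(e_i)-h(f_i)\le35\mu$.

**There is room for these operations.** Put
$$V_0=[-3\mu,\ h(e_0)+3\mu],\qquad V_i=[h(f_i)-3\mu,\ h(e_i)+3\mu]\quad(1\le i\le r),$$
and extend the last arc $V_r$ to the right by $20k\mu$. Each of these arcs has length $O(k\mu)$.

Consecutive arcs $V_{i-1},V_i$ are more than $20\mu$ apart, because $\rho-\mu\le h(\ell_i)\le v/2$. For the other pairs, project to $\mathbb R/\rho\mathbb Z$, which does not increase distances. There each jump $\ell_i$ moves the height by at most $\mu$, and the whole process stays in an arc of length $O(k\mu)<\rho/2$. For $j\ge i+2$, the image of $f_j$ lies at least $27\mu$ to the right of the image of $e_i$. So all the $V_i$ are at least $20\mu$ apart.

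Moreover, $h(f_i)$ exceeds $s_i$ by a nonnegative amount $O(k\mu)$. By (2) and disjointness from $V_0$, each $V_i$ with $i\ge1$ lies in the reserved set, at least $R$ from every zone boundary other than $0$.

The *junctions* are the arcs $V_i$ and the arcs $[c-3\mu,c+3\mu]$ around the zone boundaries $c\ne0$. They are at least $20\mu$ apart. The arcs between consecutive junctions are the *stretches*. All vertices of a stretch in a $u$-zone are $u$-clean.

Consider two conditions on the active vertex $e$, within its junction:

- **(a)** every vertex higher than $e$ is $x$-clean;
- **(b)** every vertex higher than $e+x$ is $x$-clean.

Under (a), a low move lands on a clean vertex and preserves (a). Under (b), a high move lands on a clean vertex and preserves (b). The appropriate condition holds at the start of each run of moves. So all the operations are legal, and $F$ remains a factor. At the end, $e_r$ satisfies (b), and it satisfies (a) if $y$ is low.

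**Claim.** *In $F$, every vertex is connected to a stretch. At every junction other than $V_0$, some path of $F$ connects the two adjacent stretches.*

*Proof.* At a zone boundary $c\ne0$, each vertex reaches a stretch along $u$-edges or $w$-edges. A matching edge that crosses a cut connects the two stretches.

Near the $V_i$, ignore the long edges and orient the others as follows: $x$-edges as $t\to t+x$, edges of high moves as $e\to e+s$, and edges of low moves as $e+s\to e$.

In a run of low moves, each deleted edge has the form $E_x(e'-x)$ with $e'$ active. If $e$ is active in the run, no active vertex equals $e+x$ or $e+2x$. Indeed, the next one is $e+s+x$ with $s\ne0,x$, and later ones are higher than $e+2x$. So every downward edge is followed by two $x$-edges, and it loses at most $h(x)$ in height. Hence a directed walk either stops or reaches the stretch on the right.

In $V_0$, a vertex left of its cut reaches the left stretch along unchanged edges. (When $A=0$, take the cut to be $0$.) From any other vertex the directed walk never stops, so it reaches the right stretch.

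In $V_i$ with $i\ge1$, all in-degrees and out-degrees are 1, with two exceptions. If $y$ is low, $f_i$ has no out-edge and $e_i$ has no in-edge. If $y$ is high, these roles are reversed. Walking forwards in the first case and backwards in the second, every vertex reaches a stretch or $f_i$. Since $f_i$ is joined to $e_{i-1}$, induction on $i$ proves the first assertion.

Exactly $h(x)$ disjoint directed paths enter $V_i$ from the left, and at most one stops. So one of them crosses $V_i$ if $h(x)\ge2$. If $h(x)=1$, then $\Gamma=\langle x\rangle=\mathbb Z$ and $y$ is high. Let $p_0<\dots<p_N$ be the active vertices. The deleted edges are $\{p_j,p_j+1\}$ and the new edges are $p_j\to p_{j+1}+1$. The entering path runs
$$\dots,p_0,\ p_1+1,\dots,p_2,\ p_3+1,\dots,p_{N-1},\ p_N+1,\dots,$$
because $N$ is odd. So it crosses $V_i$. ∎

### Step 5. A Hamiltonian path

Consider a stretch in a $u$-zone, with midpoint $a$. Within it, each coset of $\langle u\rangle$ forms a path of $F$. Take a Hamiltonian path $K_0,K_1,\dots$ in the Cayley graph of $\Gamma/\langle u\rangle$, where $K_j=K_{j-1}+z_j$ and $z_j\in\pm H$.

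Successively choose $t_j\in K_{j-1}$ with height in $[a,a+2\mu)$, subject to $t_j\ne t_{j-1}+z_{j-1}$ when $j\ge2$. This is possible because each coset has at least two elements in that range. The edges $E_u(t_j)$ and $E_u(t_j+z_j)$ are then all distinct and lie in the stretch. For each $j$ in turn, switch these two edges if they lie in different components.

These switches only merge components, and afterwards the whole stretch lies in one component. Do this in every stretch. By the Claim, the resulting factor is connected, so it is a Hamiltonian path $P$. One of its ends is $e_r$.

We used $O(k\mu)$ switches. They involve only heavy lengths and preserve the parity of every edge count. The junctions have total length $O(k\mu)$. Therefore:

- for heavy $u$, all but $O(k\mu)$ of the $u$-edges inside $u$-zones belong to $P$;
- each heavy $z\ne x$ occurs $n(z)+O(k\mu)$ times in $P$;
- each length that is not heavy occurs at most once.

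Let the *deficit* $D(z)$ be $m(z)$ minus the current number of $z$-edges. For $z\notin\{x,y\}$ we have $0\le D(z)\le T$, because $C_1$ is large. By Step 4, $D(z)$ is even if $z$ is long or low.

### Step 6. Exact multiplicities

Until the final stage, we declare the $O(k\mu)$ edges meeting $V_r$ unavailable for switches. This preserves conditions (a) and (b) at $e_r$.

**Lengths other than $x$ and $y$.** For each such $z$, apply Lemma 6 exactly $\lfloor D(z)/2\rfloor$ times, with base $x$ and target $z$.

If $z\ne x-y$, use the helper $-y$. This is allowed because $-y$ and $-y-x$ have heights in $[-2\mu,0)$. If $z=x-y$, use the helper $y$. This is allowed because $z\ne y$, the height of $y-x$ is negative, and $y+x$ is higher than $z$.

Choose $t$ with height in $[R,2R]$. Then all seven required edges lie in the reserved set, also when $z$ is long, by (2). There are $R+O(\mu)$ candidates for $t$. There are at most $kT/2$ applications in all, so only $O(kT)$ candidates are ever ruled out. Since $C_2\gg C_1$, every application is possible.

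Now all these deficits are $0$, except that a high length may have deficit $1$.

**The length $y$.** The previous stage added at most $kT$ edges of length $y$. So the number of $y$-edges differs from $n(y)$ by less than $R$.

- If $y$ is high, then $6R<D(y)<8R$. Apply Lemma 6 with base $x$, target $y$ and helper $-y$, as long as $D(y)\ge4$.
- If $y$ is low, then $-2R<D(y)<0$. Apply Lemma 6 with base $y$, target $x$ and helper $-x$, as long as $D(y)<0$.

In both cases the target has positive height, while the three excluded values have heights in $[-2\mu,0]$. So the lemma applies. Each application changes $D(y)$ by 2 or 4, so $O(R)$ applications are needed. The $O(k)$ zones of the base have total length at least $C_3k^2M-R$, and only $O(R)$ of their vertices are ever ruled out as choices of $t$. Since $C_3\gg C_2$, every application is possible. We finish with $0\le D(y)\le3$.

**The last few edges.** We work at the end $e=e_r$, using Pósa rotations [12]. If $f=e+s$ is $x$-clean, add $\{e,f\}$ and delete the edge at $f$ that leads towards $e$ along the path. This replaces one $x$-edge by one $s$-edge, and the new end is $f+x$ or $f-x$.

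Suppose first that $y$ is low, so that (a) holds. If $D(y)\ge2$, detach the last two vertices $e+x,e$ of the path. Then replace $E_x(e+y)$ by
$$e+y,\ e,\ e+x,\ e+x+y.$$
This replaces two $x$-edges by two $y$-edges, and the new end $e+2x$ satisfies (a). If one $y$-edge is still needed, rotate with $s=y$. Condition (a) permits this, and (b) holds afterwards.

Whether $y$ is low or high, (b) now holds. The remaining positive deficits belong to high lengths and total at most $k+3$. Under (b), a rotation with a high length is legal and preserves (b). Insert the remaining edges by such rotations. Each operation raises the end by at most $2\mu$, so all of them take place inside $V_r$.

Every length $z\ne x$ now occurs exactly $m(z)$ times. The path has $v-1$ edges, so $x$ occurs $m(x)$ times. The path realizes $L$. ∎
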